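\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\imax}{i_{\text{max}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{question}[thr]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Maximal independent sets in twin-free graphs\\ of bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie and Wagner showed that the minimum number of maximal independent sets in a twin-free graph of order $n$ is logarithmic in general and linear for bipartite graphs. They asked what happens for bounded clique number, for $r$-partite graphs and for other graph classes. We prove that for clique number at most $r$, where $r\ge3$ is fixed, the minimum is
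\[
\exp\Big(\Theta\big((\log n)^{\frac1{r-1}}(\log\log n)^{2-\frac2{r-1}}\big)\Big).
\]
The proof shows that the problem is equivalent to a counting version of the off-diagonal Ramsey problem. For $r$-partite graphs, we obtain the very different answer $r(n/r)^{1/(r-1)}+O(1)$. We also show that every hereditary class belongs to one of three regimes, separated by large gaps, and that the largest vertex covering number of a twin-free graph with $k$ maximal independent sets is $\Theta(2^{k/2})$.
\end{abstract}

\section{Introduction}

\subsection{History on the minimum number of maximal independent sets}

We write $\imax(G)$ for the number of maximal independent sets of a graph $G$, and $i(G)$ for the number of all its independent sets, including the empty one. Miller and Muller~\cite{MM60} and Moon and Moser~\cite{MM65} found the maximum of $\imax$ over graphs of order $n$, which is $\Theta(3^{n/3})$. For the minimum, one has to exclude \emph{twins}, i.e., pairs of vertices with the same open neighbourhood, since duplicating a vertex does not change $\imax$. For a graph class $\G$, we therefore set
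\[
\mu(\G,n)=\min\{\imax(G) : G\in\G \text{ is twin-free and has order } n\}.
\]
We allow isolated vertices; a twin-free graph has at most one.

Taletski\u{\i} and Malyshev~\cite{TM20} determined this minimum for trees, where it is $\Theta(3^{n/5})$. Cambie and Wagner~\cite{CW24} proved that a twin-free graph with $\imax(G)=k\ge2$ has at most $2^{k-1}+k-1$ vertices. This is sharp, so the minimum over all graphs is $\log_2n+O(1)$. For bipartite graphs they obtained $\lfloor n/2\rfloor+1$, and they conjectured that the bipartite bound extends to triangle-free graphs.

In view of these three very different answers, they asked for the behaviour of $\mu(\G,n)$ in general, and singled out $r$-partite graphs and graphs of bounded clique number. For $3$-partite and for $K_4$-free graphs, we know of no earlier bounds besides the logarithmic lower bound and the linear upper bound implied by the results above. They also asked how large the vertex covering number of a twin-free graph can be in terms of $\imax$.

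\subsection{Cliques, colourings and hereditary classes}

Let $\K_r$ be the class of graphs with clique number at most $r$. Our main result gives the order of magnitude of $\log\mu(\K_r,n)$. Logarithms without a base are natural, and implied constants may depend on $r$.

\begin{thr}\label{thr:clique}
For every fixed $r\ge3$,
\[
\mu(\K_r,n)=\exp\Big(\Theta\big((\log n)^{\frac1{r-1}}(\log\log n)^{2-\frac2{r-1}}\big)\Big).
\]
\end{thr}

Thus the minimum for $K_4$-free graphs is $\exp(\Theta(\sqrt{\log n}\,\log\log n))$, which is smaller than every power of $n$.

Theorem~\ref{thr:clique} is an immediate consequence of the next two theorems. Let $\Phi_r(m)$ be the minimum of $i(H)$ over all $K_r$-free graphs $H$ of order $m$. For a graph $H$, let $H^*$ be obtained by adding, for each $S\subseteq V(H)$, a vertex $a_S$ with neighbourhood $S$. The graphs $K_{k-1}^*$ are the extremal graphs of~\cite{CW24}. The following reduction, proven in Section~\ref{sec:clique} by linear algebra and entropy, holds uniformly in $r$.

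\begin{thr}\label{thr:reduction}
For all $r\ge2$ and $n\ge2$,
\[
\Phi_r\big(\lfloor\tfrac17\log_2n\rfloor\big)\le\mu(\K_r,n)\le\Phi_r\big(\lceil\log_2n\rceil\big).
\]
The lower bound holds for every twin-free graph of order $n$ without an induced $K_r^*$.
\end{thr}

Cooper and Mubayi~\cite{CM14} and Cooper, Dutta and Mubayi~\cite{CDM14} showed that $\log\Phi_3(m)=\Theta(\sqrt m\log m)$. In Section~\ref{sec:count}, we extend this to all $r$.

\begin{thr}\label{thr:count}
For every fixed $r\ge3$, we have $\log\Phi_r(m)=\Theta\big(m^{\frac1{r-1}}(\log m)^{2-\frac2{r-1}}\big)$.
\end{thr}

The upper bound rests on the construction with which Brada\v{c}~\cite{Bradac} proved the Ramsey bound $R(r,s)=\Omega(s^{r-1}/(\log s)^{2r-4})$. Such an ingredient is unavoidable: as $i(H)\ge2^{\alpha(H)}$, Theorems~\ref{thr:clique} and~\ref{thr:reduction} imply that bound. Recent preprints~\cite{OpenAI} determine $R(r,s)$ for $r\ge5$ up to a factor $(\log s)^{o(1)}$. Together with the blow-up used in~\cite{CDM14}, they would give the upper bound in Theorem~\ref{thr:count} up to a factor $(\log m)^{o(1)}$. We do not use them.

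Bounding the chromatic number has a much stronger effect. For the class $\C_r$ of $r$-partite graphs, we find the minimum up to an additive constant. In the proof in Section~\ref{sec:partite}, almost all vertices are encoded as distinct cliques of a $K_{r+1}$-free graph on the maximal independent sets.

\begin{thr}\label{thr:partite}
For every fixed $r\ge3$, we have $\mu(\C_r,n)=r(n/r)^{1/(r-1)}+O(1)$.
\end{thr}

For instance, $\mu(\C_3,n)=\sqrt{3n}+O(1)$. The bipartite case is an exception, where the formula is too large by a factor of $2$.

Next, we turn to arbitrary hereditary classes, i.e., classes closed under taking induced subgraphs. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. The \emph{half graph} and the \emph{crown} of order $2s$ are the bipartite graphs with parts $\{u_1,\dots,u_s\}$ and $\{v_1,\dots,v_s\}$ in which $u_iv_j$ is an edge if and only if $i\le j$ and $i\ne j$, respectively. The following theorem, proven in Section~\ref{sec:hereditary}, shows that arbitrary graphs, bipartite graphs and forests represent the only three regimes.

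\begin{thr}\label{thr:hereditary}
Let $\G$ be a hereditary class with infinitely many twin-free graphs. There is a constant $c>0$ such that the following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
\item If $\G$ contains all split graphs, then $\mu(\G,n)=\log_2n+O(1)$.
\item If $\G$ misses a split graph, but contains all complete graphs, all half graphs or all crowns, then $\exp((\log n)^c)\le\mu(\G,n)\le n$.
\item If $\G$ misses a complete graph, a half graph and a crown, then $\mu(\G,n)\ge\exp(n^c)$.
\end{enumerate}
\end{thr}

The last result concerns the vertex covering number $\tau$, for which $\tau(G)=O(\imax(G)^2)$ was suggested in~\cite{CW24}. We show in Section~\ref{sec:cover} that the true order is exponential.

\begin{thr}\label{thr:cover}
For $k\ge2$, the maximum of $\tau(G)$ over all twin-free graphs with $\imax(G)=k$ lies between $\frac13\cdot2^{k/2}$ and $7\cdot2^{k/2}$.
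\end{thr}

Section~\ref{sec:conc} lists some questions that remain.

\section{Twin-free graphs of bounded clique number}\label{sec:clique}

We begin with two general observations. Passing to an induced subgraph cannot increase $\imax$, because distinct maximal independent sets of the subgraph have distinct extensions. Also, every non-empty twin-free graph has a vertex whose deletion leaves a twin-free graph (Sumner~\cite{Sumner}; this also follows by applying Bondy's theorem~\cite{Bondy} to the neighbourhoods). Hence $\mu(\G,n)$ is non-decreasing in $n$ if $\G$ is hereditary, and for upper bounds it suffices to construct graphs with \emph{at least} $n$ vertices.

Our construction extends that of~\cite{CW24}, where $H$ is complete.

\begin{prop}\label{prop:star}
For every graph $H$, the graph $H^*$ is twin-free, $\omega(H^*)=\omega(H)+1$ and $\imax(H^*)=i(H)$.
\end{prop}

\begin{proof}
The vertices $a_S$ have distinct neighbourhoods, and $x\in V(H)$ is the only neighbour of $a_{\{x\}}$. So $H^*$ is twin-free. The value of $\omega(H^*)$ is clear. A maximal independent set $I$ is determined by $J=I\cap V(H)$, since it must equal $J\cup\{a_S:S\cap J=\emptyset\}$. Conversely, for every independent set $J$ of $H$, this set is independent, and it is maximal because it contains $a_{V(H)\setminus J}$.
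\end{proof}

For the lower bound, we have to recover a graph that plays the role of $H$ from an arbitrary twin-free graph. Let $A$ be an independent set. A set $X\subseteq V(G)\setminus A$ is \emph{shattered} by $A$ if every subset of $X$ equals $N(a)\cap X$ for some $a\in A$. In that case, $G[X]^*$ is an induced subgraph of $G$. A family of sets is \emph{down-closed} if it contains all subsets of its members.

The family in the next lemma consists of the standard monomials of the neighbourhoods, and (i) and (ii) are known properties of these; see Anstee, R\'onyai and Sali~\cite{ARS}. The point for us is (iii).

\begin{lem}\label{lem:family}
Let $A$ be a non-empty independent set in a twin-free graph $G$. There is a down-closed family $\D$ of subsets of $V(G)\setminus A$ such that
\begin{enumerate}[label=(\roman*)]
\item $|\D|=|A|$,
\item every member of $\D$ is shattered by $A$, and
\item at most $\imax(G)$ members of $\D$ are independent sets.
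\end{enumerate}
\end{lem}

\begin{proof}
Let $B=V(G)\setminus A$. For $X\subseteq B$, let $f_X\in\mathbb R^A$ be the indicator function of $A\setminus N(X)$, so that $f_Xf_Y=f_{X\cup Y}$. For $Y\subseteq X$, the indicator function of $\{a\in A:N(a)\cap X=Y\}$ is
\begin{equation}\label{eq:indicator}
f_{X\setminus Y}\prod_{x\in Y}(1-f_{\{x\}})=\sum_{Y'\subseteq Y}(-1)^{|Y'|}f_{(X\setminus Y)\cup Y'}.
\end{equation}
As $G$ is twin-free, the choice $X=B$, $Y=N(a)$ gives the indicator function of $\{a\}$. Hence the functions $f_X$ span $\mathbb R^A$.

Give the vertices of $B$ distinct powers of $2$ as weights, and let $w(X)$ be the total weight of $X$. Let $\D$ consist of those $X$ for which $f_X$ is not a linear combination of functions $f_Y$ with $w(Y)<w(X)$. Then $\{f_X:X\in\D\}$ is a basis of $\mathbb R^A$, which gives (i). If $X\notin\D$ and $z\in B\setminus X$, multiply such a linear combination for $f_X$ by $f_{\{z\}}$. Since $w(Y\cup\{z\})<w(X\cup\{z\})$ whenever $w(Y)<w(X)$, we see that $X\cup\{z\}\notin\D$. So $\D$ is down-closed.

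If $X$ is not shattered, then~\eqref{eq:indicator} vanishes for some $Y\subseteq X$. This expresses $f_X$ in terms of proper subsets of $X$, so $X\notin\D$. This proves (ii).

If $X\in\D$ is independent, extend $X\cup(A\setminus N(X))$ to a maximal independent set. This set meets $A$ precisely in $A\setminus N(X)$, so it determines $f_X$. Distinct members of $\D$ have distinct functions $f_X$, and (iii) follows.
\end{proof}

The members of $\D$ may all be small, so a single one need not give the graph that we want. We compensate by blowing up each vertex according to the information that it carries. A \emph{blow-up} of a graph replaces the vertices by non-empty independent sets and the edges by complete bipartite graphs. It preserves the clique number.

\begin{lem}\label{lem:entropy}
Let $\D$ be a non-empty down-closed family of vertex sets of a graph $G$, at most $k$ of which are independent. There is a random graph $H$, which is always a blow-up of $G[X]$ for some $X\in\D$, such that
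\[
\Ex|V(H)|\ge\tfrac13\log_2|\D|\qquad\text{and}\qquad\Ex\,i(H)\le k.
\]
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the vertices of $G$, and choose $X\in\D$ uniformly at random. Let $\xi_j$ be the indicator of $x_j\in X$, and define the random variables
\[
p_j=\mathbb P(\xi_j=1\mid\xi_1,\dots,\xi_{j-1}),\qquad b_j=\lfloor\log_2(1+1/p_j)\rfloor,
\]
with $b_j=0$ if $p_j=0$. Note that $b_j\ge1$ whenever $x_j\in X$. Form $H$ from $G[X]$ by replacing each $x_j\in X$ with $b_j$ copies.

Put $\eta_j=\xi_j(2^{b_j}-1)$. Since all subsets of $X$ belong to $\D$,
\[
i(H)=\sum_{\substack{J\in\D\\ J\text{ independent}}}\ \prod_{x_j\in J}\eta_j.
\]
We have $\Ex(\eta_j\mid\xi_1,\dots,\xi_{j-1})=p_j(2^{b_j}-1)\le1$. Removing the factors one at a time, starting with the largest index, shows that each product has expectation at most $1$. Hence $\Ex\,i(H)\le k$.

Let $h$ be the binary entropy function. We claim that $h(p_j)\le3p_jb_j$. This is trivial if $p_j=0$. If $b_j=1$, then $p_j>1/3$, while $h(p_j)\le1$. If $b_j\ge2$, then
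\[
h(p_j)\le p_j\log_2(e/p_j)\le p_j(b_j+1+\log_2e)\le3p_jb_j.
\]
The chain rule for entropy now gives
\[
\log_2|\D|=\sum_j\Ex\,h(p_j)\le3\sum_j\Ex(p_jb_j)=3\,\Ex|V(H)|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thr:reduction}}

The upper bound follows from Proposition~\ref{prop:star}, applied to a $K_r$-free graph of order $\lceil\log_2n\rceil$ with the fewest independent sets.

Let $G$ be a twin-free graph of order $n$ without an induced $K_r^*$. Since $\omega(K_r^*)=r+1$, this covers all twin-free graphs in $\K_r$. Put $k=\imax(G)$ and $m=\lfloor\frac17\log_2n\rfloor$. If $k\ge n^{1/7}$, then $k\ge2^m\ge\Phi_r(m)$. So we may assume that $k<n^{1/7}$, and also that $m\ge1$.

The maximal independent sets cover $V(G)$, so one of them, say $A$, satisfies $|A|\ge n/k\ge2^{6m}$. Let $\D$ be the family from Lemma~\ref{lem:family}. No member of $\D$ contains a $K_r$, since this clique would be shattered by $A$. Lemma~\ref{lem:entropy} thus yields a random $K_r$-free graph $H$ with $\Ex|V(H)|\ge2m$ and $\Ex\,i(H)\le k$.

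The graph $H$ has $\lfloor|V(H)|/m\rfloor$ disjoint sets of $m$ vertices, each containing at least $\Phi_r(m)-1$ non-empty independent sets. Therefore
\[
i(H)-1\ge\Big(\frac{|V(H)|}m-1\Big)\big(\Phi_r(m)-1\big).
\]
Taking expectations, we obtain $k\ge\Phi_r(m)$. \qed

\section{Independent sets in $K_r$-free graphs}\label{sec:count}

In this section we complete the proof of Theorem~\ref{thr:clique} by proving the following.

\begin{customthm}{\ref{thr:count}}
For every fixed $r\ge3$, we have $\log\Phi_r(m)=\Theta\big(m^{\frac1{r-1}}(\log m)^{2-\frac2{r-1}}\big)$.
\end{customthm}

\subsection{The construction}

The graph and the method of counting in this subsection are due to Brada\v{c}~\cite{Bradac}. We need to count independent sets of all sizes, so we give the argument in full.

Let $t=r-1\ge2$ and let $q$ be a prime. Let $P$ be the set of \emph{points}, i.e., one-dimensional subspaces, of $\mathbb F_q^{t+1}$, equipped with the standard bilinear form. A subspace of dimension $d$ contains at most $2q^{d-1}$ points. Let $\F$ be the set of \emph{flags}, i.e., pairs $(a,b)\in P^2$ with $a\perp b$. Then $q^{2t-1}\le|\F|\le4q^{2t-1}$.

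A sequence of flags $(a_1,b_1),\dots,(a_m,b_m)$ defines a graph on $[m]$, in which $i<j$ are adjacent if and only if $a_i\perp b_j$ and $a_j\not\perp b_i$. This graph is $K_r$-free. Indeed, suppose (after relabelling) that $1,\dots,t+1$ form a clique. For $j\le t$, the point $b_j$ is orthogonal to $a_1,\dots,a_j$ but not to $a_{j+1}$. So $a_1,\dots,a_{t+1}$ span the whole space, and yet $b_{t+1}$ is orthogonal to all of them.

Call a sequence of flags \emph{free} if its graph has no edges.

\begin{lem}\label{lem:free}
There is a $w=O(q\log q)$ such that for every $s$, the number of free sequences of length $s$ is at most $|\F|^w(64rq^t)^s$.
\end{lem}

\begin{proof}
Given a free sequence and $y\in P$, let $W(y)$ be the span of those $b_i$ for which $a_i\perp y$. Appending a flag $(a,b)$ keeps the sequence free if and only if $a\perp W(b)$. In this case, we call $(a,b)$ an \emph{extension} of \emph{level} $\ell=\dim W(b)$, and $0\le\ell\le t$. For a given $b$, there are at most $2q^{t-\ell}$ choices of $a$. The extension increases $\dim W(y)$ precisely when $a\perp y$ and $b\not\subseteq W(y)$.

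Let $Z_\ell=\{y\in P:\dim W(y)\le\ell\}$. An extension of level $\ell$ is \emph{productive} if it increases $\dim W(y)$ for at least $|Z_\ell|/(4q)$ points $y\in Z_\ell$. Write $Z=Z_\ell$ and note that $b\in Z$. An unproductive extension of level $\ell$ falls into one of two cases.

\textbf{Case 1: $a$ is orthogonal to fewer than $|Z|/(2q)$ points of $Z$.}
For a uniformly random $a\in P$, each event $a\perp y$ has probability $\theta=\frac{q^t-1}{q^{t+1}-1}\in[\frac3{4q},\frac1q]$. Two such events both occur with probability $\frac{q^{t-1}-1}{q^{t+1}-1}\le\theta^2$. So the number of $y\in Z$ orthogonal to $a$ has mean at least $3|Z|/(4q)$ and variance at most $|Z|/q$. By Chebyshev's inequality, at most $16q|P|/|Z|\le32q^{t+1}/|Z|$ points $a$ fall into this case. Each allows fewer than $|Z|/(2q)$ choices of $b$, which gives at most $16q^t$ extensions.

\textbf{Case 2: $b\subseteq W(y)$ for more than $|Z|/(4q)$ points $y\in Z$.}
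Each of the spaces $W(y)$, $y\in Z$, contains at most $2q^{\ell-1}$ points. So there are at most $8q^\ell$ choices of $b$, and again at most $16q^t$ extensions.

Summing over the levels, every free sequence has at most $32rq^t$ unproductive extensions.

Now build a free sequence one flag at a time, and consider
\[
\Psi_\ell=\sum_{y\in Z_\ell}\big(\ell+1-\dim W(y)\big).
\]
This quantity never increases, and $|Z_\ell|\le\Psi_\ell\le r|Z_\ell|$. A productive extension of level $\ell$ multiplies it by at most $1-1/(4rq)$, and it is at least $1$ before any extension of level $\ell$. Hence there are at most $1+4rq\log(r|P|)$ productive steps of each level, and at most $w=O(q\log q)$ in total. There are at most $2^s$ choices for the positions of the productive steps, and the bound follows.
\end{proof}

Let $H$ be the graph of $m$ independent, uniformly random flags. By Lemma~\ref{lem:free},
\[
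\Ex\,i(H)\le\sum_{s=0}^m\binom ms\frac{|\F|^w(64rq^t)^s}{|\F|^s}\le\exp\Big(O(q\log^2q)+\frac{64rm}{q^{t-1}}\Big).
\]
By Bertrand's postulate, we can choose $q=\Theta\big((m/\log^2m)^{1/t}\big)$. Both terms in the exponent are then $O(m^{1/t}(\log m)^{2-2/t})$, which proves the upper bound in Theorem~\ref{thr:count}.

\subsection{The lower bound}

We combine the induction of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} with the sampling argument of~\cite{CDM14}. We use Shearer's bound~\cite{Shearer} in the following form: for large $D$, a triangle-free graph with $N$ vertices and average degree at most $D$ has an independent set of size at least $N\log D/(2D)$.

\begin{lem}\label{lem:lower}
Let $g_r(L)=L^{r-1}/(\log L)^{2r-4}$. For every $r\ge2$, there is a constant $C_r\ge1$ such that every $K_r$-free graph $H$ with $i(H)\le e^L$, where $L\ge3$, has at most $C_rg_r(L)$ vertices.
\end{lem}

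\begin{proof}
We can take $C_2=2$. Let $r\ge3$, and let $m$ be the order of $H$. As $m\le e^L$, we may assume that $L$ is large. By induction, applied to neighbourhoods, all degrees are at most $d=C_{r-1}g_{r-1}(L)\ge L$. Likewise, every edge lies in at most $d'$ triangles, where $d'=0$ if $r=3$ and $d'=C_{r-2}g_{r-2}(L)$ otherwise. Thus $d'/d=O((\log L)^2/L)$. We may also assume that $m\ge d$, as otherwise we are done.

Keep each vertex independently with probability $p=L^{1/4}/d\le L^{-3/4}$. The expected number of remaining vertices is $mp\ge L^{1/4}$. The expected numbers of edges and triangles are at most $mpL^{1/4}/2$ and $mdd'p^3=o(mp)$, respectively. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ the sample has at least $mp/2$ vertices, at most $2mpL^{1/4}$ edges and at most $mp/4$ triangles. Deleting a vertex from each triangle then leaves at least $mp/4$ vertices and average degree at most $16L^{1/4}$. By Shearer's bound, the sample contains an independent set of size at least
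\[
s=\frac{m\log L}{512\,d}.
\]
The probability of containing such a set is at most $i(H)p^s\le e^LL^{-3s/4}$. Hence $s\log L\le2L$, that is, $m\le1024\,dL/(\log L)^2=1024\,C_{r-1}g_r(L)$.
\end{proof}

Apply the lemma with $L=\log\Phi_r(m)$ and $m$ large. It first gives $\log L=\Omega(\log m)$, and then $L^{r-1}=\Omega(m(\log m)^{2r-4})$. This completes the proofs of Theorems~\ref{thr:count} and~\ref{thr:clique}. \qed

\section{Twin-free $r$-partite graphs}\label{sec:partite}

We prove Theorem~\ref{thr:partite} in the following explicit form.

\begin{customthm}{\ref{thr:partite}}
For $r\ge3$ and $n\ge1$, we have
\[
r(n/r)^{\frac1{r-1}}-r^{r-1}\le\mu(\C_r,n)\le r(n/r)^{\frac1{r-1}}+r+1.
\]
\end{customthm}

The upper bound is the case $s=\lceil(n/r)^{1/(r-1)}\rceil$ of the next proposition.

\begin{prop}
For every $s\ge1$, there is a twin-free $r$-partite graph with at least $rs^{r-1}$ vertices and at most $rs+1$ maximal independent sets.
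\end{prop}

\begin{proof}
Take a complete $r$-partite graph $D$ with parts $D_j=\{d_{j,1},\dots,d_{j,s}\}$. For every vector $x\in\{0,\dots,s\}^r$ with at least one zero entry, add a vertex $a_x$ adjacent to all $d_{j,y}$ with $y\le x_j$. There are $(s+1)^r-s^r\ge rs^{r-1}$ such vertices. The graph is $r$-partite, as $a_x$ can be placed in a part $D_j$ with $x_j=0$.

The vertices $a_x$ have distinct neighbourhoods and are pairwise non-adjacent. Among the $x$ with $a_x$ adjacent to $d_{j,y}$, there is a smallest one, with entry $y$ in position $j$ and zeros elsewhere. So the graph is twin-free.

A maximal independent set $I$ is determined by $I\cap V(D)$, which lies in a single part $D_j$. Since $N(d_{j,y+1})\subseteq N(d_{j,y})$, this intersection is empty or of the form $\{d_{j,y},\dots,d_{j,s}\}$. This leaves at most $rs+1$ possibilities.
\end{proof}

For the lower bound, let $G$ be a twin-free graph of order $n$ with colour classes $V_1,\dots,V_r$, and let $k=\imax(G)$. We assign $r-1$ maximal independent sets to each vertex by a greedy procedure. The order in which it visits the classes has to be chosen with some care.

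Take points $p_1,\dots,p_r\in\mathbb R^2$ such that no two of the segments between them are parallel. For $i\ne j$, let $\sigma_{ij}$ be the ordering of $[r]$ that starts with $j,i$ and lists the remaining indices $\ell$ by increasing $\det(p_j-p_i,p_\ell)$. The determinant is antisymmetric, so for four distinct indices $i,j,i',j'$,
\begin{equation}\label{eq:order}
\text{if $j'$ precedes $i'$ in $\sigma_{ij}$, then $i$ precedes $j$ in $\sigma_{i'j'}$.}
\end{equation}

For $v\in V_i$ and $j\ne i$, define $I_j(v)$ as follows. Start with $\{v\}$ and visit the classes in the order $\sigma_{ij}$, each time adding all vertices of the class that have no neighbour in the current set. The result is a maximal independent set, and
\begin{equation}\label{eq:trace}
I_j(v)\cap V_j=V_j\setminus N(v).
\end{equation}

A \emph{$j$-witness} for $v\in V_i$ is a vertex $v'\in V_i$ that has the same neighbours as $v$ outside $V_j$, and has a neighbour in $V_j\setminus N(v)$. By~\eqref{eq:trace}, it does not belong to $I_j(v)$. We call $v$ \emph{good} if it has a $j$-witness for every $j\ne i$.

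\begin{lem}\label{lem:good}
At most $r(r-1)k^{r-2}$ vertices are not good.
\end{lem}

\begin{proof}
Fix $i\ne j$. If two vertices of $V_i$ have no $j$-witness and have the same neighbours outside $V_j$, then each of their neighbourhoods contains the other, so they coincide. By~\eqref{eq:trace}, there are at most $k$ possibilities for $N(v)\cap V_\ell$ for each of the $r-2$ indices $\ell\notin\{i,j\}$.
\end{proof}

\begin{lem}\label{lem:collision}
If $v\in V_i$ and $w\in V_{i'}$ are good and $I_j(v)=I_{j'}(w)$, then $j'=j$ or $(i',j')=(j,i)$.
\end{lem}

\begin{proof}
Let $w'$ be a $j'$-witness for $w$. Then $I_j(v)$ contains $w$ but not $w'$. So when $V_{i'}$ is visited in the construction of $I_j(v)$, the current set contains a neighbour of $w'$. This vertex is not adjacent to $w$, so it lies in $V_{j'}$. It is either $v$ or comes from an earlier class. Hence
\[
j'=i\quad\text{or}\quad j'\text{ precedes }i'\text{ in }\sigma_{ij}.
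\]
By symmetry, $j=i'$ or $j$ precedes $i$ in $\sigma_{i'j'}$.

Suppose that $j'\ne j$. If $j'=i$, then $\sigma_{i'j'}$ starts with $i$, which forces $j=i'$. In the same way, $j=i'$ forces $j'=i$. If neither equality holds, then $j'\notin\{i,j\}$ precedes $i'$ in $\sigma_{ij}$, so the four indices are distinct. As $j$ also precedes $i$ in $\sigma_{i'j'}$, this contradicts~\eqref{eq:order}.
\end{proof}

For a good vertex $v\in V_i$, put $E(v)=\{I_j(v):j\ne i\}$. Let $\Gamma$ be the graph on the $k$ maximal independent sets in which two of them are adjacent if they belong to a common $E(v)$.

\begin{lem}\label{lem:gamma}
The graph $\Gamma$ is $K_{r+1}$-free, and the sets $E(v)$ are distinct cliques of order $r-1$ in $\Gamma$.
\end{lem}

\begin{proof}
Label a maximal independent set $I$ with the set of all $j$ such that $I=I_j(v)$ for some good $v$. By Lemma~\ref{lem:collision}, if $v\in V_i$ is good, then the label of $I_j(v)$ is $\{j\}$ or $\{i,j\}$. In particular, $|E(v)|=r-1$. It also follows that adjacent vertices of $\Gamma$ have different labels, which intersect if both have size $2$ and are disjoint otherwise.

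In a clique of $\Gamma$ with at least two vertices, the labels of size $2$ therefore form a star or a triangle, so they cover at least as many elements as there are such labels. Each label of size $1$ uses a further element of $[r]$. Hence the clique has at most $r$ vertices.

Suppose that $E(v)=E(w)$ for good vertices $v\in V_i$ and $w\in V_{i'}$. If $i=i'$, then Lemma~\ref{lem:collision} gives $I_j(v)=I_j(w)$ for all $j\ne i$. So $N(v)=N(w)$ by~\eqref{eq:trace}, and $v=w$.

If $i\ne i'$, then Lemma~\ref{lem:collision} gives $I_{i'}(v)=I_i(w)$, and $I_j(v)=I_j(w)$ for all $j\notin\{i,i'\}$. Such a $j$ exists because $r\ge3$. Let $w'$ be an $i$-witness for $w$. It has the same neighbours in $V_j$ as $w$, and $\sigma_{i'j}$ starts with $j,i'$, so $w'\in I_j(w)=I_j(v)$. Thus $w'$ is not adjacent to $v$. Now~\eqref{eq:trace} gives $w'\in I_{i'}(v)=I_i(w)$, which is impossible for an $i$-witness.
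\end{proof}

By Zykov's theorem~\cite{Zykov}, a $K_{r+1}$-free graph of order $k$ has at most $r(k/r)^{r-1}$ cliques of order $r-1$. Lemmas~\ref{lem:good} and~\ref{lem:gamma} therefore give
\[
n\le r(k/r)^{r-1}+r(r-1)k^{r-2}\le r\Big(\frac{k+r^{r-1}}r\Big)^{r-1},
\]
which is the lower bound in Theorem~\ref{thr:partite}. \qed

\section{Twin-free graphs in hereditary classes}\label{sec:hereditary}

Parts (a) and (b) of Theorem~\ref{thr:hereditary} will follow from what we have shown. For (c), we need a large induced matching. Matchings, half graphs and crowns are the unavoidable patterns in twin-free bipartite graphs, by a theorem of Ding, Oporowski, Oxley and Vertigan~\cite{DOOV}. Hons~\cite{Hons} obtained polynomial bounds under bounded VC-dimension, and the next lemma can be deduced from his result. We give a direct proof, using the semi-ladders of~\cite{FPST}.

\begin{lem}\label{lem:matching}
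For every $s\ge3$, there is a $c>0$ with the following property. If $G$ is a twin-free $K_s$-free graph of large order $n$ that has no induced half graph or crown of order $2s$, then $G$ has an induced matching with at least $n^c$ edges.
\end{lem}

\begin{proof}
By the bound of Erd\H{o}s and Szekeres~\cite{ES}, a $K_s$-free graph of large order $N$ has an independent set of size at least $N^{1/s}$. Let $A_0$ be such a set in $G$. Choose $\ell$ such that every $4$-colouring of the edges of $K_\ell$ has a monochromatic $K_{s+1}$, and put $T=|A_0|^{1/\ell}$.

As long as some vertex $v_j$ is adjacent to at least $|A_{j-1}|/T$ but not to all vertices of $A_{j-1}$, set $A_j=A_{j-1}\cap N(v_j)$ and pick $u_j\in A_{j-1}\setminus A_j$. Then $v_i$ is adjacent to $u_j$ for $i<j$, but not to $u_i$. Suppose that this goes on for $\ell$ steps. Colour each pair $i<j$ according to which of $v_iv_j$ and $u_iv_j$ are edges, and take a monochromatic set of $s+1$ indices. The corresponding $v_i$ are independent, since $G$ is $K_s$-free. With the corresponding $u_i$, they contain an induced crown or half graph of order $2s$, a contradiction.

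So the process stops at a set $A=A_j$ with $j<\ell$, and $|A|\ge T$. Every vertex is either adjacent to all of $A$, or has fewer than $|A|/T$ neighbours in $A$. As $G$ is twin-free, all but at most one of the vertices $u\in A$ have a neighbour $u'$ of the second kind. Form an auxiliary graph on these vertices by joining $u$ and $w$ if $u'w$ or $uw'$ is an edge of $G$. Its average degree is at most $2|A|/T-2$, so by Tur\'an's theorem it has an independent set $U$ of size at least $T/4$. The vertices $u'$, $u\in U$, are distinct and contain an independent set of size at least $(T/4)^{1/s}$. The corresponding edges $uu'$ form an induced matching, and $T\ge n^{1/(s\ell)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:hereditary}]
In case (a), the class contains the split graphs $K_m^*$, which have more than $2^m$ vertices for $m\ge1$ and $m+1$ maximal independent sets. The lower bound is that of~\cite{CW24}.

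For (b), note that every split graph is an induced subgraph of $K_r^*$ for some $r\ge3$. Indeed, enlarge its clique by one private neighbour for each vertex of its independent set, so that these vertices get distinct neighbourhoods. Hence $K_r^*\notin\G$ for some $r$, and Theorems~\ref{thr:reduction} and~\ref{thr:count} give the lower bound. The upper bound holds because $K_n$, the half graph of order $2s$ and the crown of order $2s$ (where $s\ge2$) are twin-free and have $n$, $s+1$ and $s+2$ maximal independent sets, respectively.

Part (c) follows from Lemma~\ref{lem:matching}, since an induced matching with $\nu$ edges gives $\imax(G)\ge2^\nu$.
\end{proof}

Within regime (b), we can say exactly which forbidden subgraphs force polynomial growth. This also explains the difference between $K_3$ and $K_4$.

\begin{cor}\label{cor:subgraph}
Let $F$ be a non-bipartite graph, and let $\G$ be the class of graphs with no subgraph isomorphic to $F$. If $F-W$ is a forest for some independent set $W$, then $\mu(\G,n)=n^{\Theta(1)}$. Otherwise, $\mu(\G,n)\le\exp((\log n)^{1-c})$ for some $c>0$ and all large $n$.
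\end{cor}

\begin{proof}
Let $f=|V(F)|$, and suppose first that $W$ exists. As $\G$ contains all bipartite graphs, only the lower bound needs a proof. Let $G\in\G$ be twin-free with $\imax(G)=k$, and apply Lemma~\ref{lem:family} to an independent set $A$ with $|A|\ge n/k$. Suppose that $\chi(G[X])>2f$ for some $X\in\D$. After setting aside $f$ vertices of $X$, we still find a subgraph of minimum degree at least $f$, and hence a copy of the forest $F-W$. Since $X$ is shattered, at least $2^f$ vertices of $A$ are adjacent to this whole copy, and so $G$ contains $F$. Thus every $X\in\D$ is a union of $2f$ independent members of $\D$, and $n/k\le|\D|\le k^{2f}$.

Now suppose that $W$ does not exist. By a theorem of Erd\H{o}s~\cite{Erdos}, there is an $\varepsilon>0$ such that for all large $m$, some graph $H$ of order $m$ has girth greater than $f$ and $\alpha(H)\le m^{1-\varepsilon}$. In a copy of $F$ in $H^*$, the vertices $a_S$ would form a set $W$ as above. So $H^*\in\G$, and $\imax(H^*)=i(H)\le(m+1)^{m^{1-\varepsilon}}$. Take $m=\lceil\log_2n\rceil$.
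\end{proof}

\section{The vertex covering number}\label{sec:cover}

\begin{customthm}{\ref{thr:cover}}
For $k\ge2$, the maximum of $\tau(G)$ over all twin-free graphs with $\imax(G)=k$ lies between $\frac13\cdot2^{k/2}$ and $7\cdot2^{k/2}$.
\end{customthm}

\begin{proof}
For the lower bound, join $K_{\lfloor k/2\rfloor-1}^*$ completely to $K_{\lceil k/2\rceil-1}^*$. By Proposition~\ref{prop:star}, the resulting graph is twin-free and has $k$ maximal independent sets. A vertex cover contains one of the two sides, so $\tau\ge2^{\lfloor k/2\rfloor-1}>\frac13\cdot2^{k/2}$.

For the upper bound, partition $V(G)$ into non-empty sets $Q_1,Q_2,\dots$, where $Q_j$ is a maximum independent set of $G-Q_1-\dots-Q_{j-1}$. Then $\tau(G)=\sum_{j\ge2}|Q_j|$. Extend each $Q_j$ to a maximal independent set $I_j$ of $G$, and note that $I_j$ is disjoint from $Q_{j+1},Q_{j+2},\dots$.

Fix $j\ge2$, and put $P=Q_{j-1}$, $Q=Q_j$, $F=G[P\cup Q]$ and $z=\imax(F)$. Divide $P$ and $Q$ into classes of vertices with the same neighbourhood in $F$. There are at most $z$ classes in $Q$, because for $v\in Q$ some maximal independent set of $F$ meets $P$ precisely in $P\setminus N(v)$. The same holds for $P$. Take a class $Q'\subseteq Q$ with $|Q'|\ge|Q|/z$. The set $Q'\cup(P\setminus N(Q'))$ is independent, so $|P\cap N(Q')|\ge|Q'|$ by the choice of $P$. Hence some class $P'\subseteq P$ with $|P'|\ge|Q|/z^2$ is completely joined to $Q'$.

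Choose one extension to a maximal independent set of $G$ for each maximal independent set of $F$. These $z$ sets and $I_1,\dots,I_{j-2}$ are distinct, and none of them separates two vertices of the same class. In a twin-free graph, any two vertices are separated by some maximal independent set: if $w\in N(u)\setminus N(v)$, extend $\{v,w\}$. So the remaining $k-z-j+2$ maximal independent sets separate the vertices within $P'$ and within $Q'$. None of them meets both $P'$ and $Q'$, and therefore
\[
\frac{|Q|^2}{z^3}\le|P'||Q'|\le2^{k-z-j+2}.
\]
Since $z^3\le4\cdot2^z$ for all positive integers $z$, we obtain $|Q_j|\le2\cdot2^{(k-j+2)/2}$. Summing over $j\ge2$ gives $\tau(G)<7\cdot2^{k/2}$.
\end{proof}

\section{Further thoughts}\label{sec:conc}

We have not determined the constant in the exponent of Theorem~\ref{thr:clique}. It would be interesting to know whether the graphs $H^*$ are asymptotically optimal, that is, whether the factor $\frac17$ in Theorem~\ref{thr:reduction} can essentially be removed.

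\begin{question}
For fixed $r\ge3$, is $\log\mu(\K_r,n)=(1+o(1))\log\Phi_r(\lceil\log_2n\rceil)$?
\end{question}

Theorem~\ref{thr:reduction} remains valid when $r$ grows with $n$. Estimates for $\Phi_r(m)$ with growing $r$ would therefore describe the transition from Theorem~\ref{thr:clique} to logarithmic behaviour.

The constant $c$ in Theorem~\ref{thr:hereditary} must depend on the class. For (b), this is shown by Theorem~\ref{thr:clique}. For (c), fix $t$ and consider the induced subgraphs of the incidence graphs between $[m]$ and its $t$-subsets. For $m>t$, these incidence graphs are twin-free, have more than $\binom mt$ vertices and have at most $2^m$ maximal independent sets.

Finally, one may ask for an extension of Corollary~\ref{cor:subgraph}.

\begin{question}
Which hereditary classes $\G$ satisfy $\mu(\G,n)\ge n^{\Omega(1)}$?
\end{question}

By Lemma~\ref{lem:family}, it is sufficient that the graphs $H$ with $H^*\in\G$ have bounded chromatic number. By Proposition~\ref{prop:star}, it is necessary that they satisfy $\log i(H)=\Omega(|V(H)|)$.

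\end{document}
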